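\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MH}{\mathfrak{M}_{H}(\mathcal{G})}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
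\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\title[The equivariant Iwasawa main conjecture and $\mu=0$]{The equivariant Iwasawa main conjecture\\ in dimension two is equivalent to $\mu=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an odd prime $p$. We show that the equivariant Iwasawa main conjecture for totally real $p$-adic Lie extensions of dimension two, in the framework of Coates, Fukaya, Kato, Sujatha and Venjakob, is equivalent to Iwasawa's $\mu=0$ conjecture for CM fields. The same is true of the $\MH$-conjecture on its own, and of the mere existence of the non-commutative $p$-adic zeta function.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a totally real number field $K$, with cyclotomic $\Z_p$-extension $K_\infty$. We call a Galois extension $\cL/K$ \emph{admissible} if $\cL$ is a totally real field containing $K_\infty$, only finitely many places ramify, and $\cG=\Gal(\cL/K)$ is a $p$-adic Lie group. Put $H=\Gal(\cL/K_\infty)$ and choose a finite set $S$ containing the ramified and the infinite places. We write $X_S(\cL)$ for the Galois group over $\cL$ of its maximal abelian pro-$p$ extension unramified outside $S$. The equivariant Iwasawa main conjecture (EIMC) predicts that a complex built from $X_S(\cL)$ has a characteristic element which interpolates the Artin $L$-functions of $\cL/K$ at negative integers.

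The case $\cL=K_\infty$ is a theorem of Wiles \cite{Wi}. Ritter and Weiss \cite{RW} treated groups $\cG$ of dimension one and Kakde \cite{Ka} treated groups of any dimension. Both of these results assume the `$\mu=0$ hypothesis', which says that $X_S(\cL)$ is finitely generated over $\Lambda(H)=\Z_p[[H]]$. By Ferrero and Washington \cite{FW}, this hypothesis is satisfied when $\cL$ is a pro-$p$ extension of an abelian number field, but in general it is open. Johnston and Nickel showed that in dimension one it can often be avoided. They first did so by means of hybrid Iwasawa algebras \cite{JN1}. Later, using work of Dasgupta and Kakde \cite{DK}, they covered all one-dimensional groups with an abelian Sylow $p$-subgroup \cite{JN2}.

One would like to have such results in every dimension. The framework of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV} appears to leave room for them, because it inverts $p$ and so allows positive $\mu$-invariants. In place of the $\mu=0$ hypothesis it needs only the `$\MH$-conjecture', according to which $X_S(\cL)$ is finitely generated over $\Lambda(H)$ \emph{modulo its $\Z_p$-torsion}. This is automatic in dimension one, whatever the value of $\mu$. In higher dimension it is identified as a serious obstacle in \cite[\S 4.8]{JN1} and again in \cite[\S 1]{JN2}.

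We prove that this obstacle is exactly the $\mu=0$ hypothesis, and that the same hypothesis is concealed in the analytic half of the EIMC. Our test objects are certain totally real extensions $\cM/\Q$ with Galois group $\Z_p\rtimes\Z_p$, which we call \emph{Kummer towers} (Definition \ref{def:tower}). The conjectures are stated precisely in \S\ref{subsec:statement}.

\begin{theorem}\label{thm:main}
For an admissible extension $\cL/K$ of any dimension, the following are equivalent:
\begin{enumerate}
\item $\cL/K$ satisfies the $\mu=0$ hypothesis;
\item the EIMC holds for $\cL\cM/K$, for every Kummer tower $\cM$;
\item the $\MH$-conjecture holds for $\cL\cM/K$, for every Kummer tower $\cM$;
\item $\cL\cM/K$ has a $p$-adic zeta function, for every Kummer tower $\cM$.
\end{enumerate}
\end{theorem}

That (i) implies the other three statements is Kakde's theorem; the converses are what we prove here. It follows that the EIMC for all two-dimensional admissible extensions is equivalent to Iwasawa's $\mu=0$ conjecture for all CM fields (Corollary \ref{cor:all}). It also follows that the hybrid reduction of \cite{JN1} cannot be extended to dimension two without proving that $\mu$ vanishes for non-abelian fields (Example \ref{ex:S4}). We stress that we do not prove the $\mu=0$ conjecture for any new field, and hence we obtain no new case of the EIMC.

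To prove the converses, we start from a totally real field $L$ with $\mu>0$ and construct a Kummer tower $\cM$ for which the Iwasawa module of $L\cM$ has no $\Z_p$-torsion. The $\MH$-conjecture for $L\cM$ then forces $\mu=0$. The construction comes down to making a certain cup product map bijective on Galois cohomology with coefficients in $\F_p((T))$. A reciprocity law controls this map by a sum of local terms. The term at an auxiliary prime $q$ has a pole whose order is large when $q$ splits far up the cyclotomic tower. We use Chebotarev's theorem to make these polar parts non-degenerate and larger than everything else.

The link between the $\MH$-conjecture and the growth of $\mu$-invariants in a tower has been studied, for Selmer groups, by Coates and Sujatha \cite{CS} and by Lim \cite{Li}. On the $K$-theoretic side we use a theorem of Burns and Venjakob \cite{BV}. Hachimori and Sharifi \cite{HS} used Kummer extensions of CM fields as a source of examples in non-commutative Iwasawa theory. Choosing tame primes so as to control cup products is an idea found in work of Schmidt \cite{Sch}, and our local terms are those of a triple Massey product (compare \cite{Sh}).

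We construct Kummer towers in \S\ref{sec:towers} and choose the auxiliary primes in \S\ref{sec:cup}. The consequences for Iwasawa modules are drawn in \S\ref{sec:modules}. In \S\ref{sec:EIMC} we state the EIMC and prove Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
Homomorphisms, cochains and cohomology of profinite groups are always continuous. Sets of places denoted by $S$ or $\Sigma$ are finite and contain the places above $p$ and $\infty$. We use the following symbols.

\medskip
\begin{tabular}{ll}
$\Lambda(\cG)$ & the Iwasawa algebra $\Z_p[[\cG]]$\\
$E_\infty$, $\Gamma_E$ & the cyclotomic $\Z_p$-extension of a number field $E$, and its group\\
$G_S$ & the group of the maximal extension $\Q_S/\Q$ unramified outside $S$\\
$G_S(E)$ & the group $\Gal(\Q_S/E)$, for a subfield $E$ of $\Q_S$\\
$\zeta_p$, $\mu_p$ & a fixed primitive $p$th root of unity, and the group it generates\\
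$\omega$, $\kappa$ & the components of the $p$-adic cyclotomic character\\
 & with values in $\mu_{p-1}$ and in $1+p\Z_p$, respectively
\end{tabular}
\medskip

If $E$ is a totally real number field, then $X_S(E_\infty)$ is a finitely generated torsion $\Lambda(\Gamma_E)$-module, and its $\mu$-invariant does not depend on $S$ (see \cite[\S 11.3]{NSW}). We denote this invariant by $\mu(E)$. If $E\subseteq E'$ are two such fields, then $X_S(E'_\infty)\to X_S(E_\infty)$ has finite cokernel, and so $\mu(E)\le\mu(E')$.

\section{Kummer towers}\label{sec:towers}

\subsection{Definition and existence}
Let $B=\Z_p\rtimes(1+p\Z_p)$ be the group of transformations $t\mapsto ut+a$ of $\Z_p$ with $u\in 1+p\Z_p$ and $a\in\Z_p$. Let $G_\Q$ be the absolute Galois group of $\Q$. A $1$-cocycle $b:G_\Q\to\Z_p(\kappa)$ defines a homomorphism
\begin{equation}\label{eq:affine}
G_\Q\longrightarrow B,\qquad \sigma\longmapsto\bigl(t\mapsto\kappa(\sigma)t+b(\sigma)\bigr).
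\end{equation}

\begin{definition}\label{def:tower}
A \emph{Kummer tower} is the extension $\cM/\Q$ cut out by a surjective homomorphism of the form \eqref{eq:affine} which is ramified at only finitely many primes. We write $M_n$ for the subfield of $\cM$ fixed by the stabiliser of $0\in\Z/p^n\Z$.
\end{definition}

A Kummer tower contains $\Q_\infty$, and it is totally real because $B$ is a pro-$p$ group. Hence $\cL\cM/K$ is admissible whenever $\cL/K$ is, and its dimension exceeds that of $\cL/K$ by at most one. The group $\Gal(\cM/\Q_\infty)$ is the group of translations. We let $h$ denote the translation by $1$.

\begin{lemma}\label{lem:bq}
For each prime $q\equiv1\bmod p$ there is a cocycle $b_q:G_{\{p,q,\infty\}}\to\Z_p(\kappa)$ which maps the inertia groups at $q$ onto $\Z_p$. Let $Q$ be a non-empty finite set of such primes and let $n_q\in\Z_p^\times$ for $q\in Q$. Then $b=\sum_{q\in Q}n_qb_q$ defines a Kummer tower $\cM$, and $\cM/\Q_\infty$ is totally ramified above every $q\in Q$.
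\end{lemma}

\begin{proof}
Let $\mathfrak q$ be a prime of $\Q(\zeta_p)$ above $q$ and let $e_\omega$ be the idempotent attached to $\omega$. The $\omega$-eigenspace of the $p$-class group of $\Q(\zeta_p)$ is trivial \cite[Proposition 6.16]{Wa}. So there is an element of $e_\omega(\Z[\zeta_p,1/q]^\times\otimes\Z_p)$ with divisor $e_\omega\mathfrak q$. As $q$ splits completely, its valuation at each prime above $q$ lies in $\Z_p^\times$. Its Kummer class belongs to
\[
e_\omega H^1\bigl(G_{\{p,q,\infty\}}(\Q(\zeta_p)),\Z_p(1)\bigr)\simeq H^1\bigl(G_{\{p,q,\infty\}},\Z_p(\kappa)\bigr),
\]
and we let $b_q$ be a cocycle in this class. For $b$ as in the statement, \eqref{eq:affine} maps each inertia group above $q\in Q$ onto the group of translations. Since $\kappa$ is surjective, so is \eqref{eq:affine}.
\end{proof}

\subsection{A filtration}\label{subsec:J}
Let $J$ be the $B$-module of locally constant functions $\Z_p\to\F_p$, and for $r\ge0$ let $J_r$ be the kernel of $(h-1)^r$ on $J$. As a module for the translations, $J$ is the Pontryagin dual of the power series ring $\F_p[[h-1]]$. Thus $J_r$ has dimension $r$, the union of the $J_r$ is $J$, and $J_{p^n}$ is the space of functions on $\Z/p^n\Z$.

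Conjugation by $B$ preserves the ideal generated by $h-1$, so each $J_r$ is stable under $B$. The pro-$p$ group $B$ acts trivially on the line $J_r/J_{r-1}$. For $r\ge1$ the module $J_{r+1}/J_{r-1}$ is therefore an extension of $\F_p$ by $\F_p$. Its class is a homomorphism
\begin{equation}\label{eq:psi-r}
\psi_r:B\longrightarrow\F_p\quad\text{with}\quad\psi_r(h)\ne0,
\end{equation}
since $(h-1)J_{r+1}=J_r$.

\section{Cup products and auxiliary primes}\label{sec:cup}

\subsection{Background material}\label{subsec:background}
Throughout this section, $L$ is a totally real finite Galois extension of $\Q$, and $S$ is a set of places of $\Q$ with $L\subseteq\Q_S$. Put $F=L(\zeta_p)$ and $N=G_S(F_\infty)$. The group $\Gal(F_\infty/\Q)$ embeds in $\Gal(F/\Q)\times\Gamma_\Q$, and so its subgroup $\Gamma_F$ is central. Fix a topological generator $\gamma$ of $\Gamma_F$. Put $\cO=\F_p[[T]]$ and $k=\F_p((T))$, and let
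\[
\delta:G_S(F)\longrightarrow\Gamma_F\longrightarrow k^\times
\]
be the character which sends $\gamma$ to $1+T$. Its kernel is $N$.

We shall use Galois cohomology with coefficients in finite-dimensional $k$-vector spaces $V$. If $V_0$ is a stable $\cO$-lattice in $V$, then for the global and local Galois groups considered here we have
\[
H^i(-,V)=k\otimes_\cO\varprojlim_n H^i(-,V_0/T^nV_0),
\]
because the groups in the limit are finite. Local duality, Poitou--Tate duality and the global Euler characteristic formula \cite[Chapters VII and VIII]{NSW} extend to such coefficients by passing to the limit (see also \cite[Chapter 5]{Ne}). Infinite places make no contribution to the duality statements, as $p$ is odd. We call $V$ \emph{even} if complex conjugation acts trivially on it. If $V$ is an even representation of $G_\Sigma$ with no non-zero invariants, the Euler characteristic formula gives
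\begin{equation}\label{eq:euler}
\dim_kH^1(G_\Sigma,V)=\dim_kH^2(G_\Sigma,V).
\end{equation}

\begin{definition}
For $\epsilon=\pm1$, a \emph{representation of weight $\epsilon$} is a continuous representation of $\Gal(F_\infty/\Q)$ on a finite-dimensional $k$-vector space on which $\gamma$ acts as the scalar $(1+T)^\epsilon$.
\end{definition}

Put $k(1)=k\otimes_{\F_p}\mu_p$. We use $\zeta_p$ to identify its underlying vector space with $k$. For the rest of this section we fix a semisimple even representation $V$ of weight $1$. Then $V'=\Hom_k(V,k(1))$ is semisimple of weight $-1$, and complex conjugation acts on it as $-1$. We denote the pairing $V\times V'\to k(1)$ by $\langle\ ,\ \rangle$ and set
\[
U=H^1(G_S,V),\qquad U'=\ker\Bigl(H^1(G_S,V')\to\bigoplus_{v\in S}H^1(\Q_v,V')\Bigr).
\]
The $k$-algebra $\mathcal E=\End_{k[G_S]}(V)$ is semisimple. It acts on the left of $V$ and $U$, and on the right of $V'$ and $U'$.

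\begin{lemma}\label{lem:dual}
There is an isomorphism of right $\mathcal E$-modules $\iota:U'\to\Hom_k(U,k)$.
\end{lemma}

\begin{proof}
No finite place splits completely in $F_\infty/F$. Hence the decomposition group at a finite place $v$ contains an element which acts on $V'$ as a scalar different from $1$. Thus $H^0(\Q_v,V')=0$, and $H^2(\Q_v,V)=0$ by local duality. Poitou--Tate duality now shows that $U'$ is dual to $H^2(G_S,V)$, so $\dim_kU'=\dim_kU$ by \eqref{eq:euler}. The same argument applies to $eV$ for each central idempotent $e$ of $\mathcal E$. As $\mathcal E$ is semisimple, these equalities of dimensions give the result.
\end{proof}

\subsection{Values of cocycles}
Let $W$ be a representation of weight $\pm1$. The group $N$ acts trivially on $W$, so a class $u\in H^1(G_S,W)$ restricts to a well-defined $G_S$-equivariant homomorphism $N\to W$.

\begin{lemma}\label{lem:open}
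Suppose that $W$ is semisimple, with endomorphism algebra $\mathcal D$. Let $Y$ be a $\mathcal D$-submodule of $H^1(G_S,W)$. Then the homomorphism
\[
N\longrightarrow\Hom_{\mathcal D}(Y,W),\qquad g\longmapsto(u\mapsto u(g)),
\]
has open image.
\end{lemma}

\begin{proof}
The image $I$ is compact and stable under $G_S$. In particular it is stable under $(1+T)^{\pm1}$, so it is an $\cO$-module. It suffices to show that $I$ spans $\Hom_{\mathcal D}(Y,W)$ over $k$.

The module $Y$ is a direct summand of $\mathcal D^n$ for some $n$. Hence $\Hom_{\mathcal D}(Y,W)$ is a direct summand of the representation $W^n$, and the evaluation map
\[
Y\longrightarrow\Hom_{k[G_S]}\bigl(\Hom_{\mathcal D}(Y,W),W\bigr)
\]
is bijective, as this is so for $Y=\mathcal D$. If the subrepresentation $kI$ were proper, then by semisimplicity it would be killed by a non-zero equivariant map to $W$. This would give a non-zero $u\in Y$ vanishing on $N$, that is, a non-zero element of $H^1(\Gal(F_\infty/\Q),W)$. But this group is trivial, because $\gamma$ is central and $\gamma-1$ is invertible on $W$.
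\end{proof}

\begin{lemma}\label{lem:perfect}
There are elements $g_1,\dots,g_s$ of $N$, with $s\ge1$, such that the pairing
\[
U\times U'\longrightarrow k,\qquad(x,y)\longmapsto\sum_{l=1}^s\langle x(g_l),y(g_l)\rangle
\]
is perfect.
\end{lemma}

\begin{proof}
Consider the image of $N$ in $\Hom_{\mathcal E}(U,V)\oplus\Hom_{\mathcal E}(U',V')$. It is stable under complex conjugation, which acts as $1$ on the first summand and as $-1$ on the second. So it is the direct sum of its two projections, and it is open by Lemma \ref{lem:open}.

Since $V$ is a faithful module over the semisimple algebra $\mathcal E$, the $\mathcal E$-module $U$ is a direct summand of $V^s$ for some $s\ge1$. Choose $\mathcal E$-linear maps $f_l:U\to V$ and $e_l:V\to U$ with $\sum_le_lf_l=\mathrm{id}_U$. With $\iota$ as in Lemma \ref{lem:dual}, define $\mathcal E$-linear maps $f'_l:U'\to V'$ by $f'_l(y)=\iota(y)\circ e_l$. For large $c$ there are $g_l\in N$ with images $(T^cf_l,T^cf'_l)$. The resulting pairing is $(x,y)\mapsto T^{2c}\iota(y)(x)$, which is perfect.
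\end{proof}

\subsection{A reciprocity argument}
We regard the local invariant as a map $\inv_v:H^2(\Q_v,\mu_p)\to\F_p$ and extend it $k$-linearly to $H^2(\Q_v,k(1))$.

Let $q\notin S$ be a prime which splits completely in $F$; in particular $q\equiv1\bmod p$. Suppose that a place above $q$ has been chosen, with Frobenius element $\sigma_q\in G_S(F)$. Let $\nu_q\in H^1(\Q_q,\mu_p)$ be the unramified homomorphism with $\nu_q(\sigma_q)=\zeta_p$. For a homomorphism $\psi:G_\Q\to\F_p$ we put
\[
t_q(\psi)=\inv_q(\psi\cup\nu_q)\in\F_p .
\]
By local duality, $t_q(\psi)=0$ if and only if $\psi$ is unramified at $q$. In particular, $t_q(\psi)$ depends only on the restriction of $\psi$ to inertia.

\begin{prop}\label{prop:cup}
There is a non-empty finite set $Q$ of primes outside $S$, all split completely in $F$, together with a choice of a place above each of them, with the following property. Put $\Sigma=S\cup Q$. If $\psi\in\Hom(G_\Sigma,\F_p)$ satisfies $t_q(\psi)=1$ for all $q\in Q$, then
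\[
\psi\cup-:H^1(G_\Sigma,V)\longrightarrow H^2(G_\Sigma,V)
\]
is bijective.
\end{prop}

\begin{proof}
Choose cocycles $x_1,\dots,x_m$ and $y_1,\dots,y_m$ on $G_S$ which represent bases of $U$ and $U'$.

\emph{Step 1: local classes.}
The class of $x_i\cup y_j$ in $H^2(G_S,k(1))=k\otimes H^2(G_S,\mu_p)$ is trivial at every place in $S$. The ring of $S$-integers of $\Q$ is a principal ideal domain, so $H^2(G_S,\mu_p)$ injects into $\bigoplus_{v\in S}H^2(\Q_v,\mu_p)$. We may therefore choose cochains $w_{ij}:G_S\to k(1)$ with
\[
dw_{ij}=x_i\cup y_j .
\]
For each finite $v\in S$, choose $\beta_{j,v}\in V'$ such that $y_j=d\beta_{j,v}$ on the decomposition group at $v$. Since $d(x_i\cup\beta_{j,v})=-x_i\cup y_j$, the cochain
\begin{equation}\label{eq:z}
z_{ij,v}=w_{ij}+x_i\cup\beta_{j,v}
\end{equation}
is a cocycle on this decomposition group.

Now let $q\notin S$ split completely in $F$. Then $\delta(\sigma_q)\ne1$, and $\sigma_q$ acts on $V'$ as $\delta(\sigma_q)^{-1}$. As $y_j$ is unramified at $q$, we have $y_j=d\beta_{j,q}$ on the decomposition group, where
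\[
\beta_{j,q}=(\delta(\sigma_q)^{-1}-1)^{-1}y_j(\sigma_q).
\]
So \eqref{eq:z} also defines a cocycle $z_{ij,q}$. It is an unramified homomorphism, and its value at $\sigma_q$ is $w_{ij}(\sigma_q)+\langle x_i(\sigma_q),\sigma_q\beta_{j,q}\rangle=Z_{ij}(\sigma_q)$, where
\begin{equation}\label{eq:Z}
Z_{ij}(\sigma)=w_{ij}(\sigma)+\frac{\langle x_i(\sigma),y_j(\sigma)\rangle}{1-\delta(\sigma)} .
\end{equation}
This formula defines a continuous function $Z$ from the open subset $G_S(F)\setminus N$ of $G_S$ to the space of $m\times m$ matrices over $k$. For every $\psi$ we have
\begin{equation}\label{eq:inv-q}
\inv_q(\psi\cup z_{ij,q})=t_q(\psi)Z_{ij}(\sigma_q).
\end{equation}

\emph{Step 2: the choice of $Q$.}
Let $\mathcal R$ be the set of all matrices of the form
\[
\Bigl(\sum_{v\in S,\ v\ne\infty}\inv_v(\phi_v\cup z_{ij,v})\Bigr)_{i,j}
\qquad\text{with }\phi_v\in H^1(\Q_v,\F_p).
\]
This set is finite. Take $g_1,\dots,g_s$ as in Lemma \ref{lem:perfect}, so that the matrix $P$ with entries $\sum_l\langle x_i(g_l),y_j(g_l)\rangle$ is invertible. Lift $\gamma$ to an element $\tilde\gamma$ of a Sylow pro-$p$ subgroup of $G_S(F)$. Then $\tilde\gamma^{p^n}\to1$ as $n\to\infty$, and $1-\delta(g_l\tilde\gamma^{p^n})=-T^{p^n}$. The functions $w_{ij}$ are bounded, since $G_S$ is compact. Hence \eqref{eq:Z} gives
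\[
\lim_{n\to\infty}T^{p^n}\Bigl(R+\sum_{l=1}^sZ(g_l\tilde\gamma^{p^n})\Bigr)=-P
\qquad\text{for every }R\in\mathcal R .
\]
Fix $n$ so large that the matrix in brackets is invertible for every $R\in\mathcal R$. By continuity, this remains true when each $g_l\tilde\gamma^{p^n}$ is replaced by any sufficiently close element of $G_S$. By Chebotarev's theorem we may take these nearby elements to be Frobenius elements above $s$ distinct primes, which then split completely in $F$. Let $Q$ be the set of these primes. Thus
\begin{equation}\label{eq:invertible}
R+\sum_{q\in Q}Z(\sigma_q)\quad\text{is invertible for every }R\in\mathcal R .
\end{equation}

\emph{Step 3: bijectivity.}
Let $q\in Q$ and let $I_q$ be the inertia group at $q$. Frobenius acts trivially on the maximal elementary abelian $p$-quotient of $I_q$, because $q\equiv1\bmod p$, and it acts on $V$ as a scalar different from $1$. So $\Hom(I_q,V)$ has no non-zero invariants, and every class in $H^1(G_\Sigma,V)$ is unramified at $q$. Hence $H^1(G_\Sigma,V)=U$. By \eqref{eq:euler} it is enough to prove that cup product with $\psi$ is injective.

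Suppose that $x=\sum_ia_ix_i$, with $a_i\in k$, and that $\psi\cup x=d\eta$ for a cochain $\eta:G_\Sigma\to V$. Fix $j$ and put $w=\sum_ia_iw_{ij}$. Then
\[
c=\eta\cup y_j+\psi\cup w
\]
satisfies $dc=\psi\cup x\cup y_j-\psi\cup x\cup y_j=0$, so it defines a class in $H^2(G_\Sigma,k(1))$. At a finite place $v\in\Sigma$ we have
\[
d(\eta\cup\beta_{j,v})=\psi\cup x\cup\beta_{j,v}-\eta\cup y_j ,
\]
and so $c$ is locally cohomologous to $\sum_ia_i\,\psi\cup z_{ij,v}$. The local invariants of a global class sum to zero. Therefore
\[
\sum_ia_i\sum_{v\in\Sigma,\ v\ne\infty}\inv_v(\psi\cup z_{ij,v})=0\qquad\text{for }j=1,\dots,m.
\]
By \eqref{eq:inv-q} and the assumption on $\psi$, the matrix of this linear system is one of those in \eqref{eq:invertible}. Hence all the $a_i$ vanish.
\end{proof}

\section{Iwasawa modules over Kummer towers}\label{sec:modules}

The following result is unconditional, and is all that we shall need from the previous two sections.

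\begin{theorem}\label{thm:tower}
Let $L$ be a totally real number field. There are a Kummer tower $\cM$ with $L_\infty\cap\cM=\Q_\infty$ and a set $\Sigma$ with $L\cM\subseteq\Q_\Sigma$ such that:
\begin{enumerate}
\item $X_\Sigma(L\cM)$ has no non-zero $\Z_p$-torsion;
\item $\mu(LM_n)=O(n)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:group}
The condition $L_\infty\cap\cM=\Q_\infty$ means that the subgroup $\Gal(L\cM/L)$ of $B$ contains all translations. It is then equal to $\Z_p\rtimes\Gamma$, where $\Gamma$ is the stabiliser of $0$. The field $LM_n$ has degree $p^n$ over $L$, and $\Gamma$ maps isomorphically onto $\Gamma_{LM_n}$ for every $n\ge0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
The Pontryagin dual of $X_\Sigma(L\cM)[p]$ is $H^1(G_\Sigma(L\cM),\Q_p/\Z_p)/p$, which embeds in $H^2(G_\Sigma(L\cM),\F_p)$. So (i) will follow from
\begin{equation}\label{eq:H2}
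H^2(G_\Sigma(L\cM),\F_p)=0 .
\end{equation}
As $\mathrm{cd}_pG_\Sigma\le2$, corestriction is surjective in degree $2$, and so \eqref{eq:H2} passes from $L$ to its subfields. The other assertions do so as well. We may therefore assume that $L/\Q$ is Galois, and we use the notation of \S\ref{subsec:background}.

\emph{Step 1: the choice of $\cM$.}
Since $p\nmid[F:L]$ we have $\Gamma_F\simeq\Gamma_L$, and we extend $\delta$ to $G_S(L)$ accordingly. Let $A$ be the representation of $G_S$ induced from the representation $k(\delta)$ of $G_S(L)$. It is even and of weight $1$. Let $V$ be the direct sum of its composition factors, taken with multiplicity, and let $Q$ and $\Sigma$ be given by Proposition \ref{prop:cup}. Put $m=\dim_kH^2(G_\Sigma,V)$.

Modulo $p$, the cocycle $b_q$ of Lemma \ref{lem:bq} is a homomorphism to $\F_p$ which is ramified at $q$ and at no other prime in $Q$. Hence there are $n_q\in\Z_p^\times$ such that the reduction $\psi$ of $b=\sum_{q\in Q}n_qb_q$ satisfies $t_q(\psi)=1$ for all $q\in Q$. Let $\cM$ be the Kummer tower defined by $b$. The primes above $Q$ are totally ramified in $\cM/\Q_\infty$ and unramified in $L_\infty/\Q_\infty$, so $L_\infty\cap\cM=\Q_\infty$.

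\emph{Step 2: cohomology of the filtration.}
The inertia groups at primes in $Q$ map to translations in $B$. On each of them, the character $\psi_r$ of \eqref{eq:psi-r} therefore agrees with $\psi_r(h)\psi$. Thus Proposition \ref{prop:cup} applies to $\psi_r(h)^{-1}\psi_r$ for every $r\ge1$.

Let $W$ be a composition factor of $A$. For a finite $\F_p[B]$-module $D$ we abbreviate $H^i(G_\Sigma,W\otimes D)$ to $\mathcal H^i(D)$. The connecting map
\[
\mathcal H^1(J_{j+1}/J_j)\longrightarrow\mathcal H^2(J_j/J_{j-1})
\]
is cup product with $\pm\psi_j$. It is surjective, because $W$ is a direct summand of $V$. Hence the natural map $\mathcal H^2(J_j/J_{j-1})\to\mathcal H^2(J_r/J_{j-1})$ is zero for $r=j+1$, and so for all $r>j$. It follows that $\mathcal H^2(J_r/J_{j-1})\to\mathcal H^2(J_r/J_j)$ is injective for $1\le j<r$. Composing these maps, we find that
\[
\mathcal H^2(J_r)\longrightarrow\mathcal H^2(J_r/J_{r-1})\simeq H^2(G_\Sigma,W)
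\]
is injective. In particular, $\mathcal H^2(J_{r-1})\to\mathcal H^2(J_r)$ is zero. Induction along a composition series of $A$, followed by Shapiro's lemma, now gives
\begin{align}
\dim_kH^2(G_\Sigma(L),k(\delta)\otimes J_r)&\le m\quad\text{for all }r,\label{eq:bounded}\\
\varinjlim_rH^2(G_\Sigma(L),k(\delta)\otimes J_r)&=0.\label{eq:limit}
\end{align}

\emph{Step 3: proof of \eqref{eq:H2}.}
The $\Gamma_L$-module $(k/\cO)(\delta)$ is isomorphic to the module of locally constant functions $\Gamma_L\to\F_p$. Moreover $H^3(G_\Sigma(L),\cO(\delta)\otimes J_r)=0$. So we have surjections
\[
H^2(G_\Sigma(L),k(\delta)\otimes J_r)\longrightarrow H^2(G_\Sigma(L),(k/\cO)(\delta)\otimes J_r)\simeq H^2(G_\Sigma(L_\infty),J_r)
\]
which are compatible as $r$ varies. By \eqref{eq:limit} we obtain $H^2(G_\Sigma(L_\infty),J)=0$. The group $\Gal(L\cM/L_\infty)$ acts simply transitively on $\Z_p$, so Shapiro's lemma identifies this cohomology group with the one in \eqref{eq:H2}.

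\emph{Step 4: proof of (ii).}
Put $E_n=LM_n$ and $X_n=X_\Sigma(E_{n,\infty})$. Let $\Gamma$ be as in Remark \ref{rmk:group} and identify $\F_p[[\Gamma]]$ with $\cO$ by means of $\delta$. Then $X_n$ is a module for $(\Z/p^n\Z)\rtimes\Gamma$, and its $\mu$-invariant over $\Lambda(\Gamma)$ is $\mu(E_n)$. As $H^i(\Gamma,k(\delta))=0$ for all $i$, we have
\[
\Hom_\Gamma(X_n,k(\delta))\simeq H^1(G_\Sigma(E_n),k(\delta))\simeq H^1(G_\Sigma,A\otimes J_{p^n}).
\]
So \eqref{eq:euler} and \eqref{eq:bounded} give $\rank_\cO X_n/pX_n\le m$.

Let $n\ge1$ and put $Y=(h^{p^{n-1}}-1)X_n$. The quotient $X_n/Y$ is the module of coinvariants for the group $\Gal(E_{n,\infty}/E_{n-1,\infty})$ of order $p$. The natural map from it to $X_{n-1}$ has finite kernel and cokernel. Hence
\begin{equation}\label{eq:difference}
\mu(E_n)-\mu(E_{n-1})=\mu(Y),
\end{equation}
where $\mu(Y)$ is the $\mu$-invariant over $\Lambda(\Gamma)$. On a finitely generated torsion $\Lambda(\Gamma)$-module, the kernel and the cokernel of $p$ have the same $\cO$-rank. Since $Y[p]\subseteq X_n[p]$, we deduce that $\rank_\cO Y/pY\le m$.

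The $p^n$th cyclotomic polynomial in $h$ annihilates $Y$. Writing $\pi=h-1$ and $e=p^{n-1}(p-1)$, we thus have $pY=\pi^eY$. The subgroups $\pi^jY$ are stable under $\Gamma$, and multiplication by $\pi$ induces surjections
\[
\pi^jY/\pi^{j+1}Y\longrightarrow\pi^{j+1}Y/\pi^{j+2}Y .
\]
These are $\Gamma$-equivariant, because $h^u-1\equiv\pi$ modulo $(p\pi,\pi^2)$ for $u\in1+p\Z_p$. So the integers $d_j=\rank_\cO\pi^jY/\pi^{j+1}Y$ form a non-increasing sequence, and $d_0+\dots+d_{e-1}\le m$. If $e>m$, it follows that $d_j=0$ for $j\ge m$, and hence that $\mu(Y)=\sum_jd_j\le m$. By \eqref{eq:difference} we conclude that $\mu(E_n)-\mu(E_{n-1})\le m$ for all large $n$.
\end{proof}

\section{The equivariant Iwasawa main conjecture}\label{sec:EIMC}

\subsection{Two finiteness conditions}
Let $\cL/K$ be admissible, with $\cG$, $H$ and $S$ as in the introduction. The $\Lambda(\cG)$-module $X_S(\cL)$ is finitely generated. Following \cite{CFKSV}, let $\MH$ be the category of finitely generated $\Lambda(\cG)$-modules $X$ such that $X/X[p^\infty]$ is finitely generated over $\Lambda(H)$. It is closed under submodules, quotients and extensions.

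\begin{definition}
The extension $\cL/K$ satisfies the \emph{$\mu=0$ hypothesis} if $X_S(\cL)$ is finitely generated over $\Lambda(H)$. It satisfies the \emph{$\MH$-conjecture} if $X_S(\cL)$ belongs to $\MH$.
\end{definition}

The next lemma is well known.

\begin{lemma}\label{lem:basic}
Let $L$ be a finite extension of $K$ contained in $\cL$.
\begin{enumerate}
\item Neither condition depends on $S$, and neither changes if $K$ is replaced by $L$.
\item If $\cL/L$ is pro-$p$, then the $\mu=0$ hypothesis holds if and only if $\mu(L)=0$.
\item If $\cL/K$ satisfies the $\MH$-conjecture, then so does every admissible extension $\cL'/L$ with $\cL'\subseteq\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\notin S$, the kernel of $X_{S\cup\{v\}}(\cL)\to X_S(\cL)$ is generated by the inertia groups above $v$. These are procyclic. They fall into finitely many $H$-orbits, because $K_\infty$ has only finitely many places above $v$. So the kernel is finitely generated over $\Lambda(H)$. Replacing $K$ by $L$ replaces $H$ by an open subgroup, which does not affect finite generation. This proves (i).

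For $\cL'$ as in (iii), put $H'=\Gal(\cL/\cL')$. There is an exact sequence
\[
H_2(H',\Z_p)\longrightarrow X_S(\cL)_{H'}\longrightarrow X_S(\cL')\longrightarrow H_1(H',\Z_p)\longrightarrow0 .
\]
The homology groups are finitely generated over $\Z_p$, as $H'$ is a compact $p$-adic Lie group. This gives (iii). Taking $\cL'=L_\infty$ and applying Nakayama's lemma gives (ii).
\end{proof}

\subsection{Statement of the conjecture}\label{subsec:statement}
We recall the formalism of \cite[\S\S 2--3]{CFKSV}. Let $\cS=\cS_\cG$ be the set of $f\in\Lambda(\cG)$ for which $\Lambda(\cG)/\Lambda(\cG)f$ is finitely generated over $\Lambda(H)$, and let $\cS^*=\bigcup_{n\ge0}p^n\cS$. Both are Ore sets. A finitely generated $\Lambda(\cG)$-module is $\cS$-torsion if and only if it is finitely generated over $\Lambda(H)$, and it is $\cS^*$-torsion if and only if it lies in $\MH$.

Let $\rho$ be an Artin representation of $\cG$ over the ring of integers $R$ of a finite extension of $\Q_p$. Write $\bar g$ for the image of $g\in\cG$ in $\Gamma_K$. The map $g\mapsto\rho(g)\bar g$, followed by the determinant, induces a homomorphism
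\[
\Phi_\rho:K_1(\Lambda(\cG)_{\cS^*})\longrightarrow\mathrm{Frac}(R[[\Gamma_K]])^\times .
\]

\begin{definition}
A \emph{$p$-adic zeta function} for $\cL/K$ is an element $\zeta$ of $K_1(\Lambda(\cG)_{\cS^*})$ with the following property. For every Artin representation $\rho$ of $\cG$ and every positive multiple $r$ of $p-1$, the value of $\Phi_\rho(\zeta)$ at $\kappa^r$ is the $S$-truncated Artin $L$-value $L_S(1-r,\rho)$.
\end{definition}

To deduce that $\mu=0$ we shall use this property only for permutation representations, and the argument applies to any choice of $S$.

Let $C_S^\bullet(\cL/K)$ be the Pontryagin dual of the complex which computes the \'etale cohomology of the $S$-integers of $\cL$ with coefficients in $\Q_p/\Z_p$. It is a perfect complex of $\Lambda(\cG)$-modules, with cohomology $X_S(\cL)$ in degree $-1$ and $\Z_p$ in degree $0$. If the $\MH$-conjecture holds, it has a class in the target of the boundary map
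\[
\partial:K_1(\Lambda(\cG)_{\cS^*})\longrightarrow K_0(\Lambda(\cG),\Lambda(\cG)_{\cS^*}).
\]

\begin{conj}[EIMC]
The extension $\cL/K$ satisfies the $\MH$-conjecture, and it has a $p$-adic zeta function $\zeta$ with $\partial(\zeta)=-[C_S^\bullet(\cL/K)]$.
\end{conj}

\begin{theorem}[Kakde \cite{Ka}]\label{thm:kakde}
The $\mu=0$ hypothesis for an admissible extension implies the EIMC for that extension.
\end{theorem}

In fact, Kakde constructs $\zeta$ over the smaller ring $\Lambda(\cG)_\cS$.

\subsection{Zeta functions and the growth of $\mu$-invariants}
We first record the standard functorial properties of zeta functions.

\begin{lemma}\label{lem:zeta-descends}
Let $L/K$ be finite and let $\cL'/L$ be an admissible extension with $\cL'\subseteq\cL$. If $\cL/K$ has a $p$-adic zeta function, then so does $\cL'/L$.
\end{lemma}

\begin{proof}
Put $\cU=\Gal(\cL/L)$ and choose an open normal subgroup $\cU_0$ of $\cG$ contained in $\cU$. The set $\cS_{\cU_0}$ is stable under conjugation by $\cG$, so it is an Ore set in $\Lambda(\cG)$, and it is contained in $\cS_\cG$. For $f\in\cS_\cG$ the module $\Lambda(\cG)/\Lambda(\cG)f$ is $\cS_{\cU_0}$-torsion. Hence inverting $\cS_{\cU_0}$ already inverts $\cS_\cG$, and likewise $\cS_\cU$. It follows that $\Lambda(\cG)_{\cS^*}$ is free of finite rank over $\Lambda(\cU)_{\cS^*}$. The resulting norm map $\mathrm N$ on $K_1$ satisfies $\Phi_\rho\circ\mathrm N=\Phi_{\ind\rho}$ for every Artin representation $\rho$ of $\cU$.

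The projection from $\cU$ to $\Gal(\cL'/L)$ respects the sets $\cS^*$, and the induced map on $K_1$ is compatible with inflation of representations. Artin $L$-functions are invariant under induction and inflation, so the image of $\mathrm N(\zeta)$ is a $p$-adic zeta function for $\cL'/L$.
\end{proof}

\begin{prop}\label{prop:growth}
Let $L$ be a totally real number field and let $\cM$ be a Kummer tower with $L_\infty\cap\cM=\Q_\infty$. If $L\cM/L$ has a $p$-adic zeta function, then $\mu(LM_n)=p^n\mu(L)$ for all $n\ge0$.
\end{prop}

\begin{proof}
The group $\cG=\Gal(L\cM/L)$ is pro-$p$ and has no element of order $p$. For such a group, $K_1(\Lambda(\cG)_{\cS^*})$ is generated by the class of $p$ and the image of $K_1(\Lambda(\cG)_\cS)$; this is the pro-$p$ case of \cite[Theorem 2.1]{BV}. Moreover, $\cS$ consists of the elements with non-zero image in $\F_p[[\Gamma_L]]$ (see \cite[\S 2]{CFKSV}). So $\Lambda(\cG)_\cS$ is a local ring, and its $K_1$ is generated by the classes of elements of $\cS$. Hence the zeta function can be written as $\zeta=p^a\prod_if_i^{\pm1}$ with $a\in\Z$ and $f_i\in\cS$.

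Let $v$ be the valuation of $\mathrm{Frac}(\Lambda(\Gamma_L))$ attached to the prime element $p$. Let $\rho_n$ be the permutation representation of $\cG$ over $\Z_p$ given by its action on $\Z/p^n\Z$. The reduction of $\rho_n$ modulo $p$ is unipotent, since $\cG$ is pro-$p$. For $f\in\cS$, the reduction of $\Phi_{\rho_n}(f)$ modulo $p$ is therefore the $p^n$th power of the image of $f$ in $\F_p[[\Gamma_L]]$. This is non-zero, so $v(\Phi_{\rho_n}(f))=0$. Consequently
\[
v(\Phi_{\rho_n}(\zeta))=ap^n .
\]

By Remark \ref{rmk:group}, the function $L_S(s,\rho_n)$ is the $S$-truncated Dedekind zeta function of $LM_n$, and $\Gamma_{LM_n}$ identifies with $\Gamma_L$. An element of $\mathrm{Frac}(\Lambda(\Gamma_L))$ is determined by its values at infinitely many powers of $\kappa$. So $\Phi_{\rho_n}(\zeta)$ is the classical $S$-truncated $p$-adic zeta function of $LM_n$. For odd $p$ and any totally real field $E$, the valuation of this function is $\mu(E)$, by the main conjecture including its assertion on $\mu$-invariants \cite[Theorems 1.3 and 1.4]{Wi}. (The Euler factors at places not above $p$ have valuation zero.) Thus $\mu(LM_n)=ap^n$, and the case $n=0$ shows that $a=\mu(L)$.
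\end{proof}

\subsection{Necessity of the $\mu=0$ hypothesis}
We now show that a single field with positive $\mu$-invariant would refute both halves of the EIMC, for every sufficiently large admissible extension.

\begin{theorem}\label{thm:failure}
Suppose that $L$ is a totally real number field with $\mu(L)>0$. Then there is a Kummer tower $\cM$ such that, for every admissible extension $\cL/K$ with $K\subseteq L$ and $L\cM\subseteq\cL$:
\begin{enumerate}
\item $\cL/K$ does not satisfy the $\MH$-conjecture;
\item $\cL/K$ has no $p$-adic zeta function.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\cM$ and $\Sigma$ as in Theorem \ref{thm:tower}. By Lemma \ref{lem:basic} (iii) and Lemma \ref{lem:zeta-descends}, it is enough to treat the extension $L\cM/L$.

Suppose that this extension satisfies the $\MH$-conjecture. By Lemma \ref{lem:basic} (i) we may use the set $\Sigma$. Since $X_\Sigma(L\cM)$ has no $\Z_p$-torsion, it is then finitely generated over $\Lambda(H)$. Lemma \ref{lem:basic} (ii) gives $\mu(L)=0$, a contradiction.

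Suppose instead that it has a $p$-adic zeta function. Proposition \ref{prop:growth} and Theorem \ref{thm:tower} (ii) give $p^n\mu(L)=O(n)$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a finite extension $L$ of $K$ in $\cL$ such that $\cL/L$ is pro-$p$. By Lemma \ref{lem:basic} (ii), statement (i) is equivalent to $\mu(L)=0$. For every Kummer tower $\cM$ the extension $\cL\cM/L$ is also pro-$p$. So (i) implies the $\mu=0$ hypothesis for $\cL\cM/K$, and (ii) follows from Theorem \ref{thm:kakde}. By definition, (ii) implies both (iii) and (iv). If (i) fails, then Theorem \ref{thm:failure} shows that (iii) and (iv) both fail.
\end{proof}

\begin{corollary}\label{cor:all}
For an odd prime $p$, the following are equivalent:
\begin{enumerate}
\item the classical Iwasawa $\mu$-invariant of $E_\infty/E$ vanishes for every CM field $E$;
\item the EIMC holds for every admissible extension;
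\item the EIMC holds for every admissible extension of dimension two;
\item every admissible extension with Galois group of the form $\Z_p\rtimes\Z_p$ satisfies the $\MH$-conjecture;
\item every admissible extension with Galois group of the form $\Z_p\rtimes\Z_p$ has a $p$-adic zeta function.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E$ be a CM field containing $\zeta_p$, with maximal real subfield $E^+$. Its classical $\mu$-invariant vanishes if and only if the minus part does \cite[Proposition 13.24]{Wa}, and by Kummer duality this happens if and only if $\mu(E^+)=0$ \cite[\S 11.4]{NSW}. The vanishing of either invariant passes to subfields. Hence (i) holds if and only if $\mu(L)=0$ for every totally real $L$.

Thus (i) implies (ii), by Lemma \ref{lem:basic} (ii) and Theorem \ref{thm:kakde}. Clearly (ii) implies (iii), and (iii) implies (iv) and (v). Each of (iv) and (v) implies (i), by Theorem \ref{thm:failure} applied to $L\cM/L$ and Remark \ref{rmk:group}.
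\end{proof}

\begin{example}\label{ex:S4}
Let $p=3$ and let $L/\Q$ be totally real with Galois group $S_4$. Let $V_4$ be the normal subgroup of order $4$. In \cite[\S 4.7]{JN1} the EIMC for $L_\infty/\Q$ is proved by reducing it to the EIMC for $(L^{V_4})_\infty/\Q$. Now let $\cM$ be any Kummer tower. The field $L^{V_4}\cM$ is a pro-$3$ extension of a real quadratic field, so the EIMC holds for $L^{V_4}\cM/\Q$ by \cite{FW} and Theorem \ref{thm:kakde}. However, by Theorem \ref{thm:main}, the EIMC holds for all the extensions $L\cM/\Q$ if and only if $\mu(L)=0$. An analogue of the reduction in dimension two would therefore prove that $\mu(L)=0$ at $p=3$ for every totally real $S_4$-extension of $\Q$.
\end{example}

\subsection{Remarks on individual extensions}
Theorem \ref{thm:main} concerns a family of extensions, and its proof relies on the freedom to choose the tamely ramified primes. We do not know whether the $\MH$-conjecture for one prescribed admissible extension of dimension at least two implies the $\mu=0$ hypothesis for that extension. Nor do we know whether Corollary \ref{cor:all} has an analogue in which only extensions unramified outside $p$ are allowed.

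\end{document}
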